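\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathcal P}
\newcommand{\R}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ins}{ins}
\DeclareMathOperator{\crs}{cr}

\title{A sign-free bijective proof of the successive rank theorem\\ for odd moduli}
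\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For odd $M$, Andrews showed that partitions with all successive ranks in $[2-r,M-r-2]$ are equinumerous with partitions into parts $\not\equiv0,\pm r\pmod M$. The case $M=5$ gives the Rogers--Ramanujan identities. The published bijective proofs use either the involution principle or an unrestricted auxiliary partition. For every odd $M$ we give an explicit polynomial-time bijection, with no signs, in which the auxiliary partition has at most $M$ parts. Cancelling it yields a size-preserving bijection between the two families that runs in polynomial time on average. The construction passes through multisets attached to the chords of an $M$-gon. For all $M$, these also give a formula in base $q^M$ that keeps track of the Durfee square.
\end{abstract}

\section{Introduction}

This paper is about bijective proofs of the successive rank theorem of Andrews and Bressoud. Corteel, Elizalde and Savage~\cite{CES} used lattice paths to treat the limiting case in which the ranks are bounded on one side. Here the ranks are bounded on both sides, and we add one more family of objects to partitions and paths: multisets attached to the chords of a polygon.

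An insertion algorithm takes us from paths to chords. A cutting algorithm takes us from chords to partitions with congruence conditions. The sides of the polygon cross no other chord, and this is what allows both algorithms to reuse their own output.

\subsection{Background and Notation}

For a partition $\la$ we write $|\la|$ for its size, $\la'$ for its conjugate, and $d(\la)$ for the side of its Durfee square. For $1\le i\le d(\la)$, the $i$th diagonal hook has arm $\la_i-i$ and leg $\la'_i-i$. The difference $\la_i-\la'_i$ is the $i$th successive rank. As in~\cite{CES}, $\P$ is the set of all partitions and $\P_{m,n}$ consists of those with at most $m$ parts, each at most $n$.

We fix integers $M,r$ with $0<r<M/2$. Let $\R$ be the set of partitions whose successive ranks all lie in $[2-r,M-r-2]$. Let $\A$ be the set of partitions with no part congruent to $0$, $r$ or $-r$ modulo $M$.

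All our sets are weighted. The weight of a partition is its size, and weights add in products. We write $\X\cong\Y$ when an explicit weight-preserving bijection has been described. The set $q^w\X$ is $\X$ with all weights increased by $w$, and $\N_w$ is $\{0,1,2,\dots\}$ with $c$ given weight $cw$. Finally, $(x;q)_n=\prod_{0\le i<n}(1-xq^i)$.

\subsection{Main Results}

The following theorem is due to Andrews for odd $M$ and to Bressoud for even $M$.

\begin{theorem}[\cite{Andrews,Bressoud}]\label{thm:AB}
The sets $\R$ and $\A$ contain the same number of partitions of each size.
\end{theorem}

For odd $M$, a bijection of Burge~\cite{Burge} shows that this is equivalent to Gordon's generalization~\cite{Gordon61} of the Rogers--Ramanujan identities. Finding direct bijections for these identities is a classical problem; see~\cite{Pak}. Such bijections were given for $M\to\infty$ in~\cite{CSV,CES}.

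For finite $M$, the bijective proofs we know from the literature are of two kinds. Those of Garsia and Milne~\cite{GM} and of Bressoud and Zeilberger~\cite{BZ} apply the involution principle to exponentially large signed sets. The second kind avoids signs, but proves the identity only after multiplication by $1/(q;q)_\infty$, so it gives $\R\times\P\cong\A\times\P$. Corteel~\cite{Corteel} found such a proof for the second Rogers--Ramanujan identity. For general $M$, one can combine the work of Foda and Welsh~\cite{FW} on cylindric partitions with a bijective proof~\cite{Langer} of Borodin's product formula~\cite{Borodin}. In these proofs the auxiliary factor $\P$ is larger than the sets being compared.

Our main result replaces the infinite product $1/(q;q)_\infty$ by the finite product $1/(q;q)_M$.

\begin{theorem}\label{thm:main}
For odd $M$, there is an explicit weight-preserving bijection
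\[
\Theta:\R\times\P_{M,\infty}\to\A\times\P_{\infty,M}.
\]
For fixed $M$, both $\Theta$ and $\Theta^{-1}$ take $O(W^3)$ arithmetic operations on inputs of weight $W$.
\end{theorem}

The construction uses no signed sets, no involution principle and no counting of partitions. It does not assume Theorem~\ref{thm:AB}, so it proves that theorem for odd $M$. Since the auxiliary factor now has polynomial growth, it can be cancelled cheaply.

\begin{corollary}\label{cor:exact}
For odd $M$, there is an explicit size-preserving bijection $\R\to\A$ whose average cost, over the partitions in $\R$ of size at most $W$, is $O(W^{M+3})$ operations for fixed $M$.
\end{corollary}

We stress what is not proved. The map $\Theta$ does not preserve the size of the auxiliary partition. The cancellation in Corollary~\ref{cor:exact} uses a complementation argument $M$ times, and we have no polynomial bound for it in the worst case. So a direct bijection $\R\to\A$ is not obtained here.

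Our last result holds for $M$ of either parity. Label the vertices of a convex polygon $0,1,\dots,M-1$ in cyclic order. For a chord $e=\{u,v\}$ with $u<v$, set
\begin{equation}\label{eq:a0}
a_0(e)=\begin{cases}u+v-r&\text{if }v\ge r,\\ u+v-r+M&\text{if }v<r.\end{cases}
\end{equation}

\begin{theorem}\label{thm:chords}
For all $M$ and $r$,
\[
\sum_{\la\in\R}t^{d(\la)}q^{|\la|}
=\frac{(t;q)_\infty}{(tq^{r-1};q^2)_\infty(tq^{M-r-1};q^2)_\infty}
\sum_{(n_e)}q^{M\sum n_en_{e'}}\prod_e\frac{(tq^{a_0(e)})^{n_e}}{(q^M;q^M)_{n_e}},
\]
where $e$ ranges over the diagonals of the polygon, each $n_e$ ranges over the nonnegative integers, and the sum in the exponent is over unordered pairs of crossing diagonals.
\end{theorem}

For odd $M$ the prefactor is a polynomial. When $M=5$ and $r=2$ it is $1-t$, and we get
\begin{equation}\label{eq:five}
\sum_{n=0}^N\frac{q^{n^2}}{(q;q)_n}
=\sum_{n_0+\dots+n_4=N}\ \prod_{i\in\Z/5}\frac{q^{in_i+5n_in_{i+2}}}{(q^5;q^5)_{n_i}},
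\end{equation}
with $i$ taken in $\{0,\dots,4\}$. Stanton~\cite{Stanton} recently expressed these partial sums as five-fold sums in base $q^5$ and asked for a bijective proof. His result suggested our chord model.

\subsection{Structure of the Paper}

Section~\ref{sec:background} contains three elementary bijections. In Section~\ref{sec:chords} we define chord configurations and the insertion algorithm, and prove Theorem~\ref{thm:chords}. The two halves of $\Theta$ are built in Sections~\ref{sec:ranks} and~\ref{sec:product}. Section~\ref{sec:theta} completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:exact}, and Section~\ref{sec:even} discusses even moduli.

\section{Background}\label{sec:background}

\subsection{Ranks and paths in a strip}

A \emph{point} is a pair of integers $\mu=(i,j)$ with $0<j-i<M$. Its \emph{height} is $j-i$ and its \emph{level} is $i+j-r$. Put
\[
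\mu^\downarrow=(i+1,j),\qquad \mu^\uparrow=(i,j+1),\qquad \mu_0=(0,r).
\]
A \emph{state} is a symbol $C_\mu$, or a symbol $D_\mu$ where $\mu$ has height at least $3$. The \emph{moves} between states are
\[
\begin{array}{lll}
C_\mu\to C_{\mu^\uparrow}&&\text{if $\mu$ has height $1$},\\
C_\mu\to C_{\mu^\downarrow},&C_\mu\to D_{\mu^\uparrow}&\text{if $\mu$ has height at least $2$},\\
D_\mu\to C_{\mu^\downarrow},&D_\mu\to D_{\mu^\uparrow},
\end{array}
\]
omitting those that would reach height $M$. Each move raises the level by one. The move $D_\mu\to C_{\mu^\downarrow}$ is called a \emph{peak} at $\mu$. Its weight is the level of $\mu$, and all other moves have weight $0$. A \emph{walk} is an infinite sequence of moves from $C_{\mu_0}$ with finitely many peaks. After its last peak a walk uses only $C$ states, since every run of $D$ states ends in a peak.

The next lemma is a version of the familiar correspondence between ranks and heights of turns; compare~\cite{Burge,CES}.

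\begin{lemma}\label{lem:walk}
Replacing each peak at $(i,j)$ by a diagonal hook with arm $j-r-1$ and leg $i$ is a weight-preserving bijection from walks to $\R$. The number of peaks becomes $d(\la)$.
\end{lemma}

\begin{proof}
From a state $C_{(i_0,j_0)}$ there is a unique route through $C$ states. For each $i\ge i_0$ it contains exactly one state with first coordinate $i$ and height at least $2$, namely the one at $(i,\max(j_0,i+2))$. Hence the next peak can be at any $(i,j)$ with $i\ge i_0$, $j>j_0$ and $3\le j-i\le M-1$, and it determines the route to it.

So walks correspond to finite sequences of points of height at least $3$ that increase strictly in both coordinates and satisfy $i\ge0$, $j>r$. The hook attached to $(i,j)$ has size $i+j-r$ and rank $j-i-r-1$. This rank lies in $[2-r,M-r-2]$ exactly when $3\le j-i\le M-1$.
\end{proof}

\subsection{Partitions in a box}

\begin{lemma}\label{lem:box}
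For $n\ge1$, we have $\P_{M,n-1}\times\N_n\cong\P_{M,n}\times\N_{n+M}$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the set of integer sequences $\kappa_1\ge\dots\ge\kappa_M\ge0$ with $\kappa_1-\kappa_M\le n$. The rotation
\[
\kappa\mapsto(\kappa_M+n,\kappa_1,\dots,\kappa_{M-1})
\]
is an injection $\mathcal E\to\mathcal E$. It adds $n$ to the weight, and its image is defined by $\kappa_1\ge n$. Undoing it as often as possible gives $\mathcal E\cong\P_{M,n-1}\times\N_n$.

If we rotate and then add $1$ to every entry, we get an injection that adds $n+M$ to the weight. Its image is defined by $\kappa_1\ge n+1$, because this inequality forces $\kappa_M\ge1$. Thus $\mathcal E\cong\P_{M,n}\times\N_{n+M}$.
\end{proof}

\subsection{Cutting along a staircase}

From now on, a \emph{multiset} is a finite multiset of nonnegative integers. We write $\#X$ for its cardinality and $|X|$ for its sum.

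Let $X'=\{x_1\le\dots\le x_s\}$. Its \emph{staircase} is the infinite path from $(0,0)$ that goes from $(i,j)$ to $(i,j+1)$ if $j<s$ and $x_{j+1}=i$, and to $(i+1,j)$ otherwise. Let $(i_\ell,j_\ell)$ be its vertex with $i_\ell+j_\ell=\ell$. Given two more multisets $Y'$ and $Z$, define
\begin{equation}\label{eq:cut}
X=X'\cup\{i_\ell:\ell\in Z\},\qquad Y=\{y+s:y\in Y'\}\cup\{j_\ell:\ell\in Z\},
\end{equation}
with multiplicities. In words, each element of $Z$ is cut in two by a rule that depends only on $X'$.

\begin{lemma}\label{lem:cut}
The map $(X',Y',Z)\mapsto(X,Y)$ is a bijection from triples of multisets to pairs of multisets. It satisfies $\#X=\#X'+\#Z$, $\#Y=\#Y'+\#Z$ and
\[
|X|+|Y|=|X'|+|Y'|+|Z|+\#X'\cdot\#Y'.
\]
The multiplicity of $\ell$ in $Z$ is determined by the elements of $X$ and $Y$ that are at most $\ell$.
\end{lemma}

\begin{proof}
The three equalities are immediate. To invert the map, start at $(i,j)=(0,0)$ and repeat these steps until $X$ is empty.
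\begin{enumerate}
\item Delete as many pairs $i\in X$, $j\in Y$ as possible, putting $i+j$ in $Z$ for each pair.
\item If $i$ is still in $X$, move one copy of it to $X'$ and go to $(i,j+1)$. Otherwise go to $(i+1,j)$.
\end{enumerate}
On arrival at $(i,j)$, the remaining elements of $X$ are at least $i$ and those of $Y$ are at least $j$. At the end $j=\#X'$, and we subtract this number from the remaining elements of $Y$ to get $Y'$. The route is the staircase of $X'$, so \eqref{eq:cut} recovers $(X,Y)$.

Conversely, apply the procedure to a pair given by \eqref{eq:cut}, and suppose it has followed the staircase up to $(i_\ell,j_\ell)$. If the staircase next increases $j$, the remaining copies of $j_\ell$ in $Y$ are exactly those cut from copies of $\ell$, while $X$ has at least one further copy of $i_\ell$. If it next increases $i$, the remaining copies of $i_\ell$ in $X$ are exactly those cut from copies of $\ell$. In both cases the procedure recovers the copies of $\ell$ and takes the correct step.

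Up to $(i_\ell,j_\ell)$ the procedure inspects only elements that are at most $\ell$, which proves the last claim.
\end{proof}

\begin{example}
For $X'=\{1,1,3\}$, $Y'=\{0\}$ and $Z=\{1,2,4,7\}$, the cuts are $1+0$, $1+1$, $2+2$ and $4+3$. Thus $X=\{1,1,1,1,2,3,4\}$ and $Y=\{0,1,2,3,3\}$.
\end{example}

The $q$-series identity behind Lemma~\ref{lem:cut} is the classical pentagon identity. A proof by Durfee rectangles is given in~\cite{RWY}. We will need the last sentence of the lemma as well.

\section{Chord configurations}\label{sec:chords}

\subsection{Loading and scanning}

A \emph{chord} is a side or a diagonal of the polygon with vertex set $\Z/M$. Two chords \emph{cross} if they meet in their interiors. Let $\crs(e)$ be the set of chords crossing $e$.

A \emph{configuration} $\pi$ assigns a multiset $\pi_e$ to each chord $e$. Its \emph{degree} is $\sum_e\#\pi_e$. Given an integer-valued function $a$ on chords, $\C(a)$ denotes the set of configurations with weight
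\begin{equation}\label{eq:weight}
\sum_e\bigl(a(e)\,\#\pi_e+M|\pi_e|\bigr)+M\sum_{\{e,e'\}\text{ crossing}}\#\pi_e\cdot\#\pi_{e'}.
\end{equation}
We use the same definitions for any finite set with a symmetric, irreflexive crossing relation.

A chord $e$ is \emph{loaded} if $0\in\pi_e$, and a set of chords is loaded if one of its members is. Two operations are immediate from \eqref{eq:weight}.
\begin{itemize}
\item To \emph{lower} an unloaded set $E$, subtract $1$ from every element of $\pi_e$ for all $e\in E$. This identifies the configurations of $\C(a)$ in which $E$ is unloaded with $\C(a+M\one_E)$. The inverse is called \emph{raising}.
\item Deleting a zero from $\pi_e$ identifies the configurations of $\C(a)$ in which $e$ is loaded with $q^{a(e)}\C(a+M\one_{\crs(e)})$.
\end{itemize}
To \emph{scan} a loaded list $e_1,\dots,e_m$ of distinct chords, find its first loaded member $e_k$, lower $e_1,\dots,e_{k-1}$, and delete a zero from $\pi_{e_k}$. We say that the scan \emph{stops} at $e_k$. This gives
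\begin{equation}\label{eq:scan}
\{\pi\in\C(a):\text{the list is loaded}\}\cong\bigsqcup_{k=1}^m q^{a(e_k)}\,\C\bigl(a+M\one_{\{e_1,\dots,e_{k-1}\}}+M\one_{\crs(e_k)}\bigr).
\end{equation}

\subsection{Insertion in a rectangular array}

In this subsection the chords are replaced by the cells $(u,v)$ of an array with $p$ rows and $m$ columns. Cells $(u,v)$ and $(u',v')$ cross when $(u-u')(v-v')>0$. We assume that $a(u,v)=\alpha_u+\beta_v$. Let $\C^v(a)$ be the set of configurations in which column $v$ is loaded.

\begin{lemma}\label{lem:ins}
There is a bijection $\ins$ from $\C(a)$ onto the set of configurations in $\C(a)$ whose first row and first column are both loaded. It adds $1$ to the degree and $a(1,1)$ to the weight. Whenever $\ins$ or its inverse looks for, deletes or adds a zero at a cell $e$, the weight function then in force has the original value $a(e)$ at $e$.
\end{lemma}

\begin{proof}
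First we compare adjacent columns. Scan column $v+1$ from the last row to the first. If the scan stops in row $u$, then by \eqref{eq:scan} the weight function increases by $M$ exactly on the cells
\[
\{(u',v'):u'<u,\ v'\le v\}\ \cup\ \{(u',v'):u'>u,\ v'>v\}.
\]
The same set of cells arises when we scan column $v$ from the first row to the last and stop in row $u$. Performing the first scan and undoing the second therefore gives $q^{\beta_v}\C^{v+1}(a)\cong q^{\beta_{v+1}}\C^v(a)$. Composing these maps, we obtain
\begin{equation}\label{eq:slide}
q^{\beta_1}\C^v(a)\cong q^{\beta_v}\C^1(a),
\end{equation}
by a bijection that scans only columns $1,\dots,v$.

Let $a^v$ be obtained from $a$ by adding $M$ on all columns to the right of column $v$. In a configuration, let $v$ be the last loaded column, or $v=1$ if there is none, and lower the columns to its right. This gives
\begin{equation}\label{eq:source}
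\C(a)\cong\C(a^1)\sqcup\bigsqcup_{v\ge2}\C^v(a^v).
\end{equation}

Now take a configuration whose first row and first column are loaded, and scan the first row from right to left. If the scan stops in column $v$, the weight function becomes $a^v$. For $v=1$ the result is arbitrary. For $v\ge2$ the first column has not been touched, so the only condition on the result is that this column is loaded. The set of these configurations is therefore identified with
\begin{equation}\label{eq:target}
q^{a(1,1)}\C(a^1)\sqcup\bigsqcup_{v\ge2}q^{a(1,v)}\C^1(a^v).
\end{equation}
By \eqref{eq:slide} applied to $a^v$, the $v$th term of \eqref{eq:target} is identified with $q^{a(1,1)}\C^v(a^v)$. Comparing with \eqref{eq:source} defines $\ins$.

The first row is scanned with weight function $a$. Columns are tested or scanned only with some $a^v$, and then only columns $1,\dots,v$, where $a^v=a$. This proves the last claim.
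\end{proof}

\subsection{From configurations to walks}

A point $(u,v)$ \emph{lies over} the chord $\{u,v\}$, read modulo $M$. The points over one chord form a chain
\[
\dots,\ (u,v),\ (v,u+M),\ (u+M,v+M),\ \dots
\]
whose levels increase in steps of $M$. For a point $\mu=(i,j)$, let $a_\mu(e)$ be the least level of a point over $e$ that is coordinatewise at least $\mu$. Then $a_{\mu_0}$ is the function $a_0$ of \eqref{eq:a0}.

The \emph{row} of $\mu$ consists of the chords $\{i,v\}$ with $j\le v<i+M$. Its \emph{column} consists of the chords $\{u,j\}$ with $i\le u<j$. Replacing $\mu$ by $\mu^\downarrow$ excludes exactly the points $(i,v)$, and replacing it by $\mu^\uparrow$ excludes exactly the points $(u,j)$. Hence, whenever these are points,
\begin{equation}\label{eq:shift}
a_{\mu^\downarrow}=a_\mu+M\one_{\text{row}},\qquad a_{\mu^\uparrow}=a_\mu+M\one_{\text{column}}.
\end{equation}
To each state $\sigma$ we attach a weighted set $\K_\sigma$. For $\sigma=C_\mu$ it is $\C(a_\mu)$. For $\sigma=D_\mu$ it is the subset of $\C(a_\mu)$ in which the row of $\mu$ is loaded.

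A side $e$ of the polygon crosses nothing, so each $x\in\pi_e$ contributes exactly $a(e)+Mx$ to the weight. We call these numbers the \emph{side parts} of $\pi\in\C(a)$. Lowering and raising do not change them. Suppose $\mu$ has level $n$ and height $h$. The possible side parts in $\C(a_\mu)$ are the levels of the points $(s,s+1)$ with $s\ge j-1$ and $(s,s+M-1)$ with $s\ge i$. These form the two progressions
\begin{equation}\label{eq:sides}
n+h-1+2k\quad(k\ge0),\qquad n+M-1-h+2k\quad(k\ge0).
\end{equation}

\begin{proposition}\label{prop:step}
For every state $\sigma$ of level $n$,
\begin{equation}\label{eq:step}
\K_\sigma\cong\N_n\times\bigsqcup_{\sigma\to\tau}q^{w(\sigma\to\tau)}\K_\tau,
\end{equation}
where $w$ is the weight of the move. Degree is preserved if $c\in\N_n$ is given degree $c$ and a peak is given degree $1$. The bijection neither depends on nor changes the side parts larger than $n+M-2$.
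\end{proposition}

\begin{proof}
Let $\mu=(i,j)$ be the point of $\sigma$. If its height is $1$, its column is a single side $e$ with $a_\mu(e)=n$. Delete all zeros from $\pi_e$, record their number, lower $e$, and use \eqref{eq:shift}.

Suppose the height is at least $2$. Arrange the chords $\{u,v\}$ with $i\le u<j\le v<i+M$ in an array, with rows indexed by $u$ and columns by $v$. Two of them cross exactly when $(u-u')(v-v')>0$. The first row and column of the array are the row and column of $\mu$.

Keep the multisets on all other chords fixed. Each such chord joins two vertices of $[i,j)$ or two vertices of $[j,i+M)$. It crosses $\{u,v\}$ exactly when $u$, respectively $v$, lies strictly between its endpoints. We have $a_\mu(\{u,v\})=u+v-r$, so after absorbing these crossings the weight function on the array has the form $\alpha_u+\beta_v$. Its value at the cell $\{i,j\}$ is still $n$. Thus Lemma~\ref{lem:ins} applies.

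Divide $\C(a_\mu)$ into three classes.
\begin{enumerate}[(1)]
\item The row is unloaded. Lowering it identifies this class with $\K_{C_{\mu^\downarrow}}$.
\item The row is loaded and the column is not. Lowering the column identifies this class with $\K_{D_{\mu^\uparrow}}$. The class is empty if the height is $M-1$.
\item Both are loaded. This class is the image of $\ins$.
\end{enumerate}
Since $\ins$ raises the degree, every configuration is uniquely $\ins^c(\pi)$ with $c\ge0$ and $\pi$ in class (1) or (2). This proves \eqref{eq:step} for $\sigma=C_\mu$. For $\sigma=D_\mu$ we must exclude only the case where $c=0$ and $\pi$ is in class (1). For $\pi$ in class (1) we then record $c-1$, and the remaining weight $n$ and degree $1$ are those of the peak.

The only sides in the array are $\{j-1,j\}$ and $\{i,i+M-1\}$. By Lemma~\ref{lem:ins}, they are involved only through parts equal to the first terms of the progressions \eqref{eq:sides}. These terms are at most $n+M-2$.
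\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chords}]
Apply \eqref{eq:step} repeatedly, starting at $C_{\mu_0}$. At level $n$ the function $a_\mu$ is at least $n$, so a configuration of weight $W$ has become empty by level $W+1$. With Lemma~\ref{lem:walk}, this gives
\begin{equation}\label{eq:full}
\C(a_0)\cong\R\times\N_0\times\P,
\end{equation}
where the numbers recorded at positive levels are the multiplicities of a partition. The right side has generating function $\sum_{\la\in\R}t^{d(\la)}q^{|\la|}/(t;q)_\infty$ by degree and weight. On the left side, the diagonals contribute the multiple sum in the theorem. By \eqref{eq:sides}, the sides contribute $1/\bigl((tq^{r-1};q^2)_\infty(tq^{M-r-1};q^2)_\infty\bigr)$.
\end{proof}

\begin{remark}
Multichains of points are cylindric partitions of rank $2$, and they index the standard monomials of a quantum Grassmannian~\cite{SS}. Chord configurations play the role of the noncrossing basis for the same ring; see~\cite{FM} for related bases. We do not use this interpretation.
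\end{remark}

\section{From ranks to chords}\label{sec:ranks}

In this section and the next two, $M$ is odd. The two progressions \eqref{eq:sides} then have opposite parities. So in a state of level $n$, \emph{every integer that is at least $n+M-2$ is a possible part of exactly one side}.

To compute \eqref{eq:full} from right to left, we descend through the levels and need a multiplicity at each level $n$. The side parts equal to $n$ could supply it, but they are settled only a few levels later. We bridge this delay by borrowing from a partition with at most $M$ parts.

Let $\mathcal F(W)$ be the set of configurations in $\C(a_0)$ with weight $W$, degree $2W+1$, and no side part larger than $M$.

\begin{proposition}\label{prop:first}
There is an explicit bijection from the pairs of weight $W$ in $\R\times\P_{M,\infty}$ to $\mathcal F(W)$.
\end{proposition}

\begin{proof}
Write $\K_\sigma^{<L}$ for the configurations in $\K_\sigma$ whose side parts are all less than $L$. For a state $\sigma$ of level $n\ge1$, put
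\[
\Y_\sigma=\K_\sigma^{<n+M}\times\P_{M,n-1}.
\]
If $\tau$ has level $n+1$, deleting the side parts equal to $n+M$ gives
\[
\K_\tau^{<n+M+1}\cong\N_{n+M}\times\K_\tau^{<n+M}.
\]
Indeed, such parts are allowed on exactly one side, and by \eqref{eq:sides} they do not affect whether the row of $\tau$ is loaded. Using Proposition~\ref{prop:step}, then Lemma~\ref{lem:box}, then this observation, we obtain
\begin{align*}
\Y_\sigma&\cong\P_{M,n-1}\times\N_n\times\bigsqcup_{\sigma\to\tau}q^{w(\sigma\to\tau)}\K_\tau^{<n+M}\\
&\cong\P_{M,n}\times\N_{n+M}\times\bigsqcup_{\sigma\to\tau}q^{w(\sigma\to\tau)}\K_\tau^{<n+M}
\ \cong\ \bigsqcup_{\sigma\to\tau}q^{w(\sigma\to\tau)}\Y_\tau.
\end{align*}
No factor $\N_n$ is left in this recursion.

Iterate it from level $1$ to level $W+1$, on elements of weight $W$. At level $1$ the box $\P_{M,0}$ contains only the empty partition. At level $W+1$ the configuration is empty, so the state is a $C$ state, and the bound $W$ on the parts in the box is no restriction. By Lemma~\ref{lem:walk}, the pairs of weight $W$ in $\R\times\P_{M,\infty}$ therefore correspond to the elements of weight $W$ in
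\[
\bigsqcup_{C_{\mu_0}\to\tau}\K_\tau^{<M+1}.
\]
Each of these has degree at most $W$. Finally apply the inverse of \eqref{eq:step} at level $0$, with the unique $c\in\N_0$ that makes the degree $2W+1$. This step respects the bound on side parts, so its image is $\mathcal F(W)$.
\end{proof}

\section{From chords to congruence conditions}\label{sec:product}

\begin{proposition}\label{prop:second}
There is an explicit bijection from $\mathcal F(W)$ to the pairs of weight $W$ in $\A\times\P_{\infty,M}$.
\end{proposition}

The proof occupies this section. We first remove most crossings, and then we remove the remaining ones while feeding some of the output back in.

\subsection{Removing crossings}\label{sec:unlink}

Let $e_0=\{0,r\}$. It is the only chord with $a_0(e)=0$, and all others have $a_0(e)\ge1$. So a configuration in $\mathcal F(W)$ has $\#\pi_{e_0}>W$, and by \eqref{eq:weight} every chord crossing $e_0$ is empty. Delete the zeros of $\pi_{e_0}$; they can be restored from the degree. We are left with an arbitrary configuration of weight $W$ on the chords not crossing $e_0$, subject to $0\notin\pi_{e_0}$ and to the bound on side parts.

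Call a chord a \emph{spoke} if it has an endpoint at $0$ or $r$. For $z\ne0,r$, equation \eqref{eq:a0} shows that $a_0(\{r,z\})=z$ and that $a_0(\{0,z\})$ is the least positive residue of $z-r$. Together with $e_0$, this gives the following count:
\begin{equation}\label{eq:spokes}
\text{each of the residues $0,r,-r$ belongs to one spoke, and every other residue to two.}
\end{equation}

The chord $e_0$ divides the polygon into two pieces, which we treat separately. List the vertices of one piece as $z_0,\dots,z_{m+1}$. This list is either $0,1,\dots,r$ or $r,r+1,\dots,M-1,0$. For $1\le u,v\le m$ put
\[
L_v=\{z_0,z_v\},\qquad R_u=\{z_u,z_{m+1}\},\qquad E_{uv}=\{z_u,z_v\}\quad(u<v).
\]
Then $a_0(E_{uv})=a_0(R_u)+a_0(L_v)$. The spokes $R_u$ and $L_v$ cross exactly when $u<v$. The chord $E_{uv}$ crosses $L_k$ and $R_k$ exactly when $u<k<v$.

To \emph{unlink} $E_{uv}$, apply \eqref{eq:cut} to $(X',Y',Z)=(\pi_{R_u},\pi_{L_v},\pi_{E_{uv}})$ and put $X$ on $R_u$ and $Y$ on $L_v$. Then discard the chord $E_{uv}$, and declare that $R_u$ and $L_v$ no longer cross. (The term comes from the analogous operation on quivers~\cite{EKL}.)

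\begin{lemma}\label{lem:unlink}
If the chords $E_{uv}$ are unlinked in order of decreasing $v-u$, then each step is a weight-preserving bijection.
\end{lemma}

\begin{proof}
Among the three chords involved, only $R_u$ and $L_v$ cross. By Lemma~\ref{lem:cut}, it suffices to check the following for every other remaining chord $g$: if $g$ crosses $E_{uv}$ then it crosses exactly one of $R_u$ and $L_v$, and otherwise it crosses neither.

A spoke $L_k$ with $k\ne v$ never crosses $L_v$. It still crosses $R_u$ exactly when $E_{uk}$ remains, that is, when $u<k<v$. This is the condition for it to cross $E_{uv}$. The spokes $R_k$ are symmetric.

A remaining chord $E_{u'v'}$ has $v'-u'\le v-u$. It therefore crosses $R_u$ exactly when $u'<u<v'<v$, and $L_v$ exactly when $u<u'<v<v'$. These are the two mutually exclusive ways of crossing $E_{uv}$.
\end{proof}

Once every $E_{uv}$ is unlinked, only the spokes remain and nothing crosses. Reading each $x\in\pi_g$ as a part $a_0(g)+Mx$, we have on each spoke $g$ an arbitrary partition into positive parts congruent to $a_0(g)$. Let $\V$ be the set of these families of partitions.

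\subsection{Feeding the output back}

Unlink only the chords $E_{uv}$ with $v-u\ge2$, in both pieces. This does not touch any side of the polygon. Let $\U$ be the set of configurations at this stage, and let $\U^\circ\subset\U$ be the subset with no side part larger than $M$. We have identified $\mathcal F(W)$ with the elements of weight $W$ in $\U^\circ$.

The chords still to be unlinked are the sides $E_{u,u+1}$, which we call \emph{inner sides}. They involve disjoint pairs of spokes, and none of those spokes is a side. Unlinking them all gives a bijection $\Psi:\U\to\V$.

The side $\{s,s+1\}$ has $a_0\equiv2s+1-r\pmod M$. Since $M$ is odd, each residue $\rho$ belongs to exactly one side $f_\rho$. Choose a spoke $g_\rho$ with residue $\rho$ as follows. If $f_\rho$ is a spoke, take $g_\rho=f_\rho$. Otherwise $f_\rho$ is an inner side, and we take the spoke of residue $\rho$ through the vertex $r$ if there is one, and the only spoke of that residue if not.

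Let $\V^\circ\subset\V$ be the subset in which no $g_\rho$ has a part larger than $M$. The parts on the spokes $g_\rho$ then form an arbitrary partition in $\P_{\infty,M}$. By \eqref{eq:spokes}, the parts on the other spokes form an arbitrary partition in $\A$. Hence
\begin{equation}\label{eq:Vcirc}
\V^\circ\cong\A\times\P_{\infty,M}.
\end{equation}

Let $\Q$ be the set of partitions into parts larger than $M$ whose residues $\rho$ have $f_\rho$ inner. We can add the parts of $\nu\in\Q$ to an element of $\U^\circ$, placing them on the sides $f_\rho$. We can also add them to an element of $\V^\circ$, placing them on the spokes $g_\rho$. The sides that are spokes are unchanged by $\Psi$, so $\Psi$ restricts to a bijection
\[
\Psi:\U^\circ\times\Q\to\V^\circ\times\Q .
\]
Under \eqref{eq:cut}, a part $a_0(R_u)+a_0(L_{u+1})+M\ell$ on an inner side is cut into the positive parts $a_0(R_u)+Mi_\ell$ and $a_0(L_{u+1})+Mj_\ell$. Thus \eqref{eq:cut} and Lemma~\ref{lem:cut} give two properties.
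\begin{enumerate}[(a)]
\item $\Psi(s,\nu)$ is obtained from $\Psi(s,\emptyset)$ by adding, for each part of $\nu$, two strictly smaller parts. Their sizes and spokes depend only on that part and on $s$.
\item The multiplicity of $n$ in $\nu$ is determined by the parts of $\Psi(s,\nu)$ that are smaller than $n$.
\end{enumerate}

\begin{lemma}\label{lem:feedback}
For each $s\in\U^\circ$ there is a unique pair $(b,\nu)$ with $\Psi(s,\nu)=(b,\nu)$. For each $b\in\V^\circ$ there is a unique pair $(s,\nu)$ satisfying the same equation. Hence $s\mapsto b$ is a weight-preserving bijection $\U^\circ\to\V^\circ$.
\end{lemma}

\begin{proof}
Given $s$, start with $\Psi(s,\emptyset)$. While some spoke $g_\rho$ carries a part larger than $M$, remove that part, record it in $\nu$, and add the two parts into which (a) cuts it. The total weight is unchanged and the number of parts grows, so the process stops. By (a), the result $b$ satisfies $\Psi(s,\nu)=(b,\nu)$. For uniqueness, suppose there were two solutions $\nu$, and let $n$ be the largest part whose multiplicities differ. By (a), the multiplicity of $n$ in the output depends only on $s$ and on the larger parts of $\nu$, a contradiction.

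Given $b$, uniqueness follows in the same way from (b), using the smallest part whose multiplicities differ. For existence, put $\nu^{(M)}=\emptyset$. For $n>M$, obtain $\nu^{(n)}$ from $\nu^{(n-1)}$ by adding as many parts $n$ as there are in the second component of $\Psi^{-1}(b,\nu^{(n-1)})$. By (b) and induction, the parts at most $n$ in the second component of $\Psi^{-1}(b,\nu^{(n)})$ are exactly those of $\nu^{(n)}$. By (a), each of them accounts for two parts of $(b,\nu^{(n)})$. So $\nu^{(n)}$ has no more parts than $b$. The sequence therefore stabilizes, and its final value is a solution.
\end{proof}

Lemmas~\ref{lem:unlink} and~\ref{lem:feedback}, together with \eqref{eq:Vcirc}, prove Proposition~\ref{prop:second}. The repeated cutting is in the spirit of O'Hara's algorithm~\cite{OHara}.

\section{The bijection $\Theta$}\label{sec:theta}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
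Let $\Theta$ be the composition of the bijections in Propositions~\ref{prop:first} and~\ref{prop:second}. It remains to bound the cost for fixed $M$.

In Proposition~\ref{prop:first}, each level $n$ with $1\le n\le W$ uses $O(W/n)$ insertions and rotations, and level $0$ uses at most $2W+1$ insertions. Each of these is a bounded number of operations on multisets with $O(W)$ elements.

In Proposition~\ref{prop:second} there is a bounded number of unlinkings, each costing $O(W^2)$. Computing $b$ from $s$ takes at most $W$ cuts, and it shows that $\nu$ has at most $W$ parts, each at most $W$. Computing $s$ from $b$ therefore takes $O(W)$ evaluations of $\Psi^{-1}$, each on at most $2W$ parts of size at most $W$. The total is $O(W^3)$ in both directions.
\end{proof}

\begin{example}
Let $M=5$ and $r=2$, and let the auxiliary partition be empty.

The partition $\la=(4,1,1,1)$ has one peak, at $(3,6)$. Descending to level $0$ gives the configuration whose only nonempty multiset is $\pi_{\{1,3\}}=\{1\}$. The first insertion at level $0$ gives $\pi_{\{0,2\}}=\pi_{\{1,3\}}=\{0\}$. The second gives $\pi_{\{0,2\}}=\{1\}$ and $\pi_{\{1,2\}}=\pi_{\{0,3\}}=\{0\}$. Later insertions add zeros to $\pi_{\{0,2\}}$. Since $g_0=\{0,2\}$ and $g_1=\{1,2\}$, we get $\Theta(\la,\emptyset)=((1),(5,1))$.

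The partition $\la=(8,1^7)$ leads instead to a single part $15$ on the spoke $g_0$. This part is fed back to the inner side $\{3,4\}$ and cut as $11+4$. So $\Theta(\la,\emptyset)=((11,4),\emptyset)$.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
By conjugation, $\P_{M,\infty}\cong\P_{\infty,M}\cong\N_1\times\dots\times\N_M$. We cancel these factors one at a time by Gordon's complementation principle~\cite{Gordon83}; see also~\cite{FP}.

Let $\phi:\X\times\N_k\to\Y\times\N_k$ be a weight-preserving bijection, with finitely many elements of each weight. Let $\iota$ add $1$ to the last coordinate. Then $\psi=\iota\phi^{-1}\iota^{-1}$ is a weight-preserving bijection between the elements with positive last coordinate on the two sides. Starting from $(x,0)$, apply $\phi$ and $\psi$ alternately until an element $(y,0)$ is reached. These alternating paths are finite and disjoint, and they can be followed in reverse. So $x\mapsto y$ is a weight-preserving bijection $\phi':\X\to\Y$.

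Let $T(\phi)$ be the number of evaluations of $\Theta^{\pm1}$ needed to compute both $\phi$ and $\phi^{-1}$ on all elements of weight at most $W$. Since the paths are disjoint, computing $\phi'$ on all such elements calls $\phi$ and $\phi^{-1}$ at most once on each argument. The same holds for the inverse of $\phi'$. Thus $T(\phi')\le2T(\phi)$.

If $\R$ has $K$ partitions of size at most $W$, then $T(\Theta)\le2(W+1)^MK$. After $M$ cancellations, the average number of evaluations is at most $2^{M+1}(W+1)^M$. Each costs $O(W^3)$.
\end{proof}

\section{Even moduli}\label{sec:even}

Sections~\ref{sec:background} and~\ref{sec:chords} hold for all $M$. So does the unlinking in Section~\ref{sec:unlink}, if we drop the bound on side parts. Combining \eqref{eq:full} in degree $2W+1$ with Lemma~\ref{lem:unlink} and \eqref{eq:spokes} gives $\R\times\P\cong\V\cong\A\times\P$. This is another sign-free proof of Theorem~\ref{thm:AB} for every $M$, with an unrestricted auxiliary partition.

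For even $M$, however, the two progressions \eqref{eq:sides} have the same parity. Half of the levels then receive two side parts and the other half receive none, so the recursion in Section~\ref{sec:ranks} does not close. We do not know whether a bounded auxiliary partition suffices for all even $M$.

\end{document}
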